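# A short proof of the 1/2 barrier for dynamic submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Peng proved that maintaining a $(1/2+\varepsilon)$-approximate maximizer of a monotone submodular function, under a cardinality constraint $k$ and over $n$ insertions and deletions, takes $n^{\tilde\Omega(\varepsilon)}/k^3$ amortized queries. We give a short, self-contained proof. Its only analytic ingredient is $e^t\ge 1+t$, and it improves the exponent to $\varepsilon/3$.

## 1. Introduction

**The model.** We use the model of Chen and Peng [CP]. An instance is a monotone submodular function $f$ with $f(\emptyset)=0$, together with a stream of $n$ insertions and deletions. Both are fixed in advance. An element is *live* if it has been inserted and not deleted.

After each update, the algorithm may query $f$ on any sets of elements inserted so far. These sets may have any size and may contain deleted elements. The algorithm then outputs a set of at most $k$ live elements. It may be randomized, has unlimited memory and computation, and may know the whole stream.

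The algorithm is an *$\alpha$-approximation* if, on every instance, with probability at least $2/3$ all its outputs have value at least $\alpha$ times the current optimum. Its amortized query complexity is its total number of queries divided by $n$.

**Previous results.** A $(1/2-\varepsilon)$-approximation can be maintained with $\mathrm{poly}(k,\log n)$, and even polylogarithmically many, amortized queries [M, LMNTZ, B+23]. The main theorem of Chen and Peng shows that this ratio cannot be improved.

> **[CP, Theorem 1.1].** For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for $k\ge C_\varepsilon$, every $(1/2+\varepsilon)$-approximation has amortized query complexity at least $n^{\tilde\Omega(\varepsilon)}/k^3$.

Their proof gives the exponent $\Omega(\varepsilon/\log^2(1/\varepsilon))$. I know of no other proof, and recent work still quotes this bound [B+26].

**What is new.** We give a simpler proof of a stronger statement.

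**Theorem 1.** *For every $\varepsilon\in(0,1/2]$ there is $c_\varepsilon>0$ such that the following holds for all $k\ge\lceil 3/\varepsilon\rceil^3$ and $n\ge 2k$. Every $(1/2+\varepsilon)$-approximation makes at least*
$$c_\varepsilon\,(n/k^2)^{1+\varepsilon/3}$$
*queries in expectation on some instance with $n$ updates.*

The amortized complexity is therefore at least $c_\varepsilon n^{\varepsilon/3}/k^{7/3}$. This is at least $n^{\varepsilon/3}/k^3$ once $k\ge c_\varepsilon^{-3/2}$, which gives the theorem of Chen and Peng. A condition such as $n\ge2k$ is implicit in their statement, since no queries are needed when $n\le k$.

We keep two ideas from [CP]: a stream that traverses a tree, and a truncation that makes large queries useless. Like theirs, our function is a tree version of the coverage function of Feldman, Norouzi-Fard, Svensson and Zenklusen [FNSZ]. We replace both technical parts of their proof.

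* **The approximation gap.** Chen and Peng use blocks of equal size and level weights defined by a recurrence with nested square roots. Their analysis needs a concave relaxation and two lemmas about these weights from [FNSZ]. We give all levels the *same weight* and let the *block size grow linearly* with the level. The products then telescope, and the gap is a few lines of algebra (Lemma 1). With $L$ levels, the error falls from $O(\log^2L/L)$ to $O(1/L)$.

* **The query bound.** Chen and Peng shuffle the tree, analyze lowest common ancestors, simulate a multi-stage game, and apply a martingale inequality. We define the function by independent marks on the elements. Each secret can then be erased on its own (Lemma 2), and the bound follows by linearity of expectation (Lemma 3).

Sections 2–5 contain the whole proof and use no outside result. Section 6 is a supplement that derives the other lower bound of [CP] from Lemma 3.

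## 2. The instance

Fix integers $L\ge2$, $k\ge L^3$ and $d,m\ge1$. Put
$$w=\Big\lfloor k\Big/\tbinom{L+1}{2}\Big\rfloor\ge L,\qquad s=kL .$$

**Elements.** Take the complete $d$-ary tree whose leaves have height $1$ and whose root has height $L$. It has $N=d^{L-1}$ leaves. Let $\lambda(u)$ be the number of leaves in the subtree of $u$. A node $u$ of height $j$ owns a *pool* $P_u$, which consists of $2m\lambda(u)$ *blocks* of $jw$ elements each. All blocks are disjoint.

**Stream.** To *visit* $u$, insert the elements of $P_u$, visit the children of $u$ in order, and delete the elements of $P_u$. The stream is the visit of the root. There are $2mN$ blocks at each height, so the number of updates is
$$2\cdot 2mN\cdot w\tbinom{L+1}{2}\le 4mNk. \tag{1}$$
*Time $z$*, for a leaf $z$, is the moment when $P_z$ has just been inserted. At time $z$, the live elements are those in the pools on the path from $z$ to the root.

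**Keys.** Independently for each internal node $u$, assign distinct blocks of $P_u$ to the $d$ children of $u$, uniformly at random. The block assigned to a child $v$ is its *key* $K_v$. The keys are all that is hidden from the algorithm. The *keys above* a node are the keys of the non-root nodes on its path to the root, including its own.

**Function.** Fix the keys. Mark elements independently at random, leaving each element of height $j$ unmarked with probability $(1-1/j)^{1/(jw)}$. Thus a block of height $j$ contains a mark with probability exactly $1/j$. Call a node *open* if no key above it contains a mark. Define
$$g(S)=\Pr_{\text{marks}}\big[\,S\text{ contains a marked element of the pool of an open node}\,\big],$$
$$f(S)=\min\{1,\ g(S)+|S|/s\}.$$
The marks serve only to define $g$. Once the keys are fixed, $f$ is a deterministic function.

The value $g(S)$ is the probability of a union of events, one for each element of $S$. So $g$ is monotone and submodular, and so is $G(S)=g(S)+|S|/s$. The marginal value under $f$ of an element $a\notin S$ is
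$$\min\big\{G(S\cup\{a\})-G(S),\ \max\{0,1-G(S)\}\big\},$$
which is nonnegative and nonincreasing in $S$. Hence $f$ is monotone and submodular, and $f(\emptyset)=0$.

## 3. A good solution must meet a key

**Lemma 1.** *At time $z$ the optimum is $1$. Every set $S$ of at most $k$ live elements that avoids the keys above $z$ has $f(S)\le \frac12+\frac5{2L}$.*

*Proof.* Let $z=u_1,u_2,\dots,u_L$ be the path to the root. For $j\ge2$, let $A_j\subseteq P_{u_j}$ be the key of $u_{j-1}$. Let $A_1$ be any block of $P_z$; all its elements are marked. Let $J$ be the largest $j$ such that $A_j$ contains a mark. The open nodes on the path are exactly $u_J,\dots,u_L$, and
$$\Pr[J=j]=\frac1j\prod_{i=j+1}^L\Big(1-\frac1i\Big)=\frac1L .$$

The set $A_1\cup\dots\cup A_L$ has $w\binom{L+1}2\le k$ elements. It always contains a marked element of the pool of the open node $u_J$, so its value is $1$.

Now let $S$ avoid $A_2,\dots,A_L$, and put $x_i=|S\cap P_{u_i}|/(iw)$. The marks on $S$ are independent of $J$. Dropping the case $J=1$, we get
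$$1-g(S)\ \ge\ \frac1L\sum_{j=2}^L\ \prod_{i=j}^L\Big(1-\frac1i\Big)^{x_i}
=\frac1{L^2}\sum_{j=2}^L(j-1)\prod_{i=j}^L\Big(1-\frac1i\Big)^{x_i-1},$$
where the equality uses $\prod_{i=j}^L(1-1/i)=(j-1)/L$.

Since $e^{-1/(i-1)}\le 1-1/i\le e^{-1/i}$, the last product is at least $\exp\sum_{i=j}^L\big(\frac1i-\frac{x_i}{i-1}\big)$. Apply $e^t\ge1+t$ and exchange the sums:
$$
\begin{aligned}
L^2\big(1-g(S)\big)
&\ge\sum_{j=2}^L(j-1)\Big(1+\sum_{i=j}^L\Big(\frac1i-\frac{x_i}{i-1}\Big)\Big)\\
&=\binom L2+\sum_{i=2}^L\binom i2\Big(\frac1i-\frac{x_i}{i-1}\Big)
\ =\ \frac32\binom L2-\frac12\sum_{i=2}^L i\,x_i .
\end{aligned}
$$
The block sizes were chosen so that the last sum is controlled by $|S|$ alone:
$$\sum_{i=2}^L i\,x_i\le\frac kw\le\frac{w+1}{w}\binom{L+1}2\le\frac{(L+1)^2}2 .$$
Thus $L^2(1-g(S))\ge(2L^2-5L-1)/4$, which gives $g(S)\le\frac12+\frac3{2L}$. Finally, $|S|/s\le1/L$. ∎

## 4. Meeting keys is expensive

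Call a set *small* if it has fewer than $s$ elements.

**Lemma 2.** *For every non-root node $v$ there is a monotone submodular function $f^v$, determined by the keys other than $K_v$, such that $f(S)=f^v(S)$ unless $S$ is small, meets $K_v$, and meets a pool in the subtree of $v$.*

*Proof.* Define $f^v$ as we defined $f$, but let the key of $v$ be a phantom block outside the ground set, marked independently with the same law as $K_v$.

If $S$ is not small, both values are $1$. If $S$ meets no pool in the subtree of $v$, the key of $v$ plays no role in the event defining $g(S)$. If $S$ misses $K_v$, then $K_v$ is disjoint from $S$ and from all other keys. Replacing its marks by an independent copy therefore does not change the probability of that event. ∎

Call a leaf $z$ *solved* if the output at time $z$ meets a key above $z$. In the next lemma, expectations are over the keys and the algorithm's coins.

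**Lemma 3.** *For any algorithm, the total number $T$ of queries satisfies*
$$\mathbb E[T]+N\ \ge\ \frac{md}{2sL}\ \mathbb E[\text{number of solved leaves}].$$

*Proof.* Make the algorithm also query its output at time $z$, for each leaf $z$. This adds $N$ queries, all of them small. For a non-root node $v$, let $T_v$ be the number of queries made during the visit of $v$. Call $v$ *found* if one of these queries is small and meets $K_v$. We claim that
$$\mathbb E[T_v]\ \ge\ \frac{md}{2s}\,\lambda(v)\,\Pr[v\text{ is found}]. \tag{2}$$

It suffices to prove this with the coins and all other keys fixed. Then $K_v$ is uniform among the
$$M=2md\lambda(v)-(d-1)\ge md\lambda(v)$$
blocks of the parent's pool that are not keys of siblings of $v$. Call these blocks *candidates*.

Run the algorithm on $f^v$. This reference run does not depend on $K_v$. Let $B_1,\dots,B_\ell$ be the candidates met by its small queries during the visit of $v$, in the order in which they are first met, with ties broken arbitrarily.

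Before the visit of $v$, no query can meet a pool in the subtree of $v$, because those elements have not been inserted. So by Lemma 2, the real run makes the same queries as the reference run until $v$ is found or its visit ends. Hence $v$ is found exactly when $K_v\in\{B_1,\dots,B_\ell\}$, which has probability $\ell/M$.

A small query meets fewer than $s$ blocks. So $T_v\ge i/s$ if $K_v=B_i$, and $T_v\ge\ell/s$ if $K_v$ is not on the list. Averaging over $K_v$ gives
$$\mathbb E[T_v]\ge\frac{\ell}{2s}=\frac M{2s}\Pr[v\text{ is found}],$$
which proves (2).

Now sum (2) over all non-root nodes. Each query belongs to at most $L$ visits, so $\sum_vT_v\le L(T+N)$. Each solved leaf lies in the subtree of a found node, so $\sum_{v\text{ found}}\lambda(v)$ is at least the number of solved leaves. ∎

## 5. Proof of Theorem 1

Let $L=\lceil3/\varepsilon\rceil\ge 6$ and $R=n/(24k^2L^2)$. We show that $2^{-L}R^{1+\varepsilon/3}$ queries are needed in expectation, which proves the theorem.

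Suppose that $R\ge1$. Take $m=6sL=6kL^2$ and $d=\lfloor R^{1/(L-1)}\rfloor$. By (1), the stream has at most $24k^2L^2d^{L-1}\le n$ updates. Pad it at the end to length $n$ by inserting new elements that lie in no pool.

Since $\frac5{2L}<\varepsilon$, Lemma 1 shows that a $(1/2+\varepsilon)$-approximation solves each leaf with probability at least $2/3$. By Lemma 3,
$$\mathbb E[T]\ \ge\ 3d\cdot\tfrac23N-N\ \ge\ dN=d^L\ \ge\ 2^{-L}R^{1+1/(L-1)}\ \ge\ 2^{-L}R^{1+\varepsilon/3}.$$
The same bound then holds for some fixed choice of the keys.

If $R<1$, the claimed bound is less than $1/6$. Insert $n\ge2k$ elements, and take an additive function under which only one of them, chosen uniformly, has nonzero value. Without a query, the final output contains that element with probability at most $1/2$. So the algorithm must make a query with probability at least $2/3-1/2=1/6$. ∎

The proof uses only that each output, taken separately, is good with probability $2/3$. Theorem 1 therefore also holds under this weaker guarantee.

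## 6. Supplement: the linear lower bound

Chen and Peng also prove an amortized lower bound of $\Omega(n/k^3)$ for the ratio $0.584$ [CP, Theorem 1.2]. As in their proof, we take $k\le n^{1/3}$, since otherwise $n/k^3<1$.

**Theorem 2** ([CP]). *There is a constant $C$ such that, for $C\log n\le k\le n^{1/3}$, every $0.584$-approximation makes $\Omega(n^2/k^3)$ queries in total in the worst case.*

We use the two-level design and the numerical constants of [CP]. In place of their symmetry-gap smoothing, we use an explicit one-variable function, following Li, Liu and Vondrák [LLV, Appendix B].

*Proof.* The proof of Lemma 3 does not depend on the block sizes. It holds for any $s>k$ and any function that satisfies the conclusion of Lemma 2.

**Construction.** Put $\delta=10^{-5}$, $s=k/\delta$ and $D=4^{1/\delta}/\delta$. Use the tree, stream and keys of Section 2 with $L=2$, $m=1$ and $d=\lfloor n/(6Dk)\rfloor$. Call the $2d$ root blocks and the $d$ leaf pools *parts*, and give each part $Dk$ elements. The stream has at most $n$ updates, and we pad it as before.

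Set $k_B=0.56k$ for a root block $B$, and $k_B=0.44k$ for a leaf pool $B$. Each part $B$ gets an independent, uniformly random *core* $O_B\subseteq B$ of size $\lfloor k_B\rfloor$.

Let $h(t)=e^{-t}$ on $[0,\delta]$ and $h(t)=e^{-\delta}(1+\delta-t)$ on $[\delta,1]$. This function is positive, decreasing and convex. Define
$$\rho_B(S)=h\Big(\frac{|S\cap O_B|}{k_B}\Big)\exp\Big(-\frac{|S\cap (B\setminus O_B)|}{k_B}\Big),\qquad
r=\prod_{\text{root blocks }A}\big(0.42\,\rho_A+0.58\,\rho_{A^*}\big).$$
Here $A^*=P_z$ if $A=K_z$, and $\rho_{A^*}=1$ if $A$ is not a key. Let $f(S)=\min\{1,\ 1-r(S)+|S|/s\}$. Define $\bar\rho_B$, $\bar r$ and $\bar f$ in the same way with $e^{-t}$ in place of $h(t)$. These do not depend on the cores.

Nonnegative, nonincreasing, supermodular set functions are closed under nonnegative combinations. They are also closed under products: writing $\Delta\rho(S)=\rho(S)-\rho(S\cup\{a\})$, the quantity
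$$\Delta(\rho\rho')(S)=\Delta\rho(S)\,\rho'(S)+\rho(S\cup\{a\})\,\Delta\rho'(S)$$
is nonnegative and nonincreasing in $S\not\ni a$. Hence $f$ and $\bar f$ are monotone and submodular.

The conclusion of Lemma 2 holds for $\bar f$. Indeed, giving a leaf $z$ a phantom key replaces the factor $0.42\bar\rho_{K_z}+0.58\bar\rho_{P_z}$ by $(0.42\bar\rho_{K_z}+0.58)(0.42+0.58\bar\rho_{P_z})$. The two agree on every set that misses $K_z$ or misses $P_z$.

**Gap.** At time $z$, the set $O_{K_z}\cup O_{P_z}$ is feasible. For large $k$, it has $r\le h(1-\delta)\le2\delta$, so the optimum of $f$ is at least $1-2\delta$.

Now let $S$ be feasible at time $z$ and miss $K_z$. Suppose it has $0.56kx$ elements in the root pool and $0.44ky$ elements in $P_z$. Then $0.42x+0.33y\le3/4$. The weighted AM–GM inequality gives $0.42\bar\rho_A+0.58\ge\bar\rho_A^{\,0.42}$ for each $A\ne K_z$. Using it again with weights $0.67$ and $0.33$,
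$$\bar r(S)\ge e^{-0.42x}\big(0.42+0.58e^{-y}\big)\ge\Big(\frac{42}{67}\Big)^{0.67}\Big(\frac{58}{33}\Big)^{0.33}e^{-0.42x-0.33y}>0.4161 .$$
Therefore $\bar f(S)<0.5839+\delta<0.584(1-2\delta)$.

**Queries.** We have $f(S)=\bar f(S)$ unless $S$ is small and $|S\cap O_B|>\delta k_B$ for some part $B$. For a fixed small $S$ and a fixed $B$, a union bound over subsets of the core bounds the probability of this event by
$$2^{k_B}\big(s/(Dk)\big)^{\delta k_B}=2^{-k_B}.$$

Suppose the algorithm always makes at most $T\le n^2$ queries, and let it also query its outputs at the $d$ leaves. Its run on $\bar f$ is independent of the cores. So $f$ and $\bar f$ agree on all queries of that run, except with probability at most $2n^3\,2^{-0.44k}$. This is at most $1/6$ for large $C$.

When they agree, the run on $f$ is identical to the run on $\bar f$. By the gap, the run on $\bar f$ therefore solves all $d$ leaves with probability at least $2/3-1/6=1/2$. Lemma 3 gives $T+d\ge d^2/(8s)$. Since $d=\Theta(n/k)$ and $d/s=\Omega(n^{1/3})$, we conclude that $T=\Omega(n^2/k^3)$. ∎

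## References

[B+23] K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. Dynamic constrained submodular optimization with polylogarithmic update time. arXiv:2305.15192, 2023.

[B+26] K. Banihashem, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. From linear to polylogarithmic: dynamic submodular maximization over matroids. arXiv:2610.35131, 2026.

[CP] X. Chen, B. Peng. On the complexity of dynamic submodular maximization. STOC 2022. arXiv:2111.03198.

[FNSZ] M. Feldman, A. Norouzi-Fard, O. Svensson, R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. J. ACM, 2023. arXiv:2003.13459.

[LLV] W. Li, P. Liu, J. Vondrák. A polynomial lower bound on adaptive complexity of submodular maximization. STOC 2020. arXiv:2002.09130.

[LMNTZ] S. Lattanzi, S. Mitrović, A. Norouzi-Fard, J. Tarnawski, M. Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. NeurIPS 2020.

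[M] M. Monemizadeh. Dynamic submodular maximization. NeurIPS 2020.
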